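\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\title{An additive Erd\H os--Szekeres theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For each $k\geq3$, we prove that every sufficiently long permutation of
$\{1,\ldots,n\}$ has a monotone subsequence of length $k$ whose largest
term is the sum of the others.  We also prove that, for $\ell\geq2$ and
$\ell\neq k$, it has a subsequence of length $k$ whose sum is $\ell$ times
its first or last term.  These results answer two questions of Gaiser and
Horn.  In both cases the minimum number of such subsequences has order
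$n^{k-1}$.  For $k\geq5$, the second subsequence can be required to be
monotone only when $\ell=2$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and regard a permutation of $[n]$ as a
sequence.  Let $k\geq3$ and $\ell\geq2$ be integers.  A sequence
$a_1,\ldots,a_k$ is \emph{$\ell$-additive} if
\[
                 a_1+\cdots+a_k\in\{\ell a_1,\ell a_k\}.
\]
Thus a monotone sequence of positive integers is $2$-additive exactly when
its largest term is the sum of the others.  Let $F(k,\ell,n)$ be the least
number of $\ell$-additive subsequences of length $k$ in a permutation of
$[n]$, and let $M(k,\ell,n)$ be the least number of monotone ones.  The
terms of such a subsequence satisfy a linear equation, so
\[
                 M(k,\ell,n)\leq F(k,\ell,n)=O(n^{k-1}).
\]
In asymptotic statements, $k$ and $\ell$ are fixed and $n\to\infty$.

Erd\H os and Szekeres \cite{ErdosSzekeres} proved that every permutation of
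$[(k-1)^2+1]$ has a monotone subsequence of length $k$.  In general one
cannot also impose a linear equation on its terms.  For every $n$, some
permutation of $[n]$ has no monotone three-term arithmetic progression; see
Davis, Entringer, Graham, and Simmons \cite[p.~81]{DavisEtAl}.

Gaiser and Horn \cite[Theorem~1.1]{GaiserHorn} proved that $F(k,2,n)>0$
for large $n$, with a threshold polynomial in $k$.  They showed by case
analysis that $M(3,2,n)>0$ exactly when $n\geq18$
\cite[Theorem~1.3]{GaiserHorn}.  They asked whether $M(k,2,n)$ is
eventually positive for every $k\geq4$, and noted that this would
generalize the Erd\H os--Szekeres theorem
\cite[Question~1.4]{GaiserHorn}.

For other values of $\ell$, they observed that $F(k,k,n)=0$ and proved that
$F(4,3,n)$ and $F(3,4,n)$ are eventually positive
\cite[Propositions~4.1--4.3]{GaiserHorn}.  They asked whether the same
holds for all $k,\ell\geq4$ with $k\neq\ell$
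\cite[Question~1.2]{GaiserHorn}.  Whenever $F(k,\ell,n)$ is eventually
positive, they obtained the lower bound $\Omega(n/\log n)$
\cite[Theorem~4.4]{GaiserHorn}.  We answer both questions and determine the
orders of magnitude.
\[
\begin{array}{c|c|c}
\text{quantity}&\text{earlier result}&\text{this paper, all }k\geq3\\ \hline
M(k,2,n)&>0\text{ for }k=3&\Theta(n^{k-1})\\
F(k,2,n)&\Omega(n/\log n)&\Theta(n^{k-1})\\
F(k,\ell,n),\ 3\leq\ell\neq k&
  \Omega(n/\log n)\text{ for }\{k,\ell\}=\{3,4\}&\Theta(n^{k-1})
\end{array}
\]

\begin{theorem}\label{thm:monotone}
For every $k\geq3$ there is $\delta>0$ such that, for all sufficiently
large $n$,
\[
                         M(k,2,n)\geq\delta n^{k-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:general}
For all $k\geq3$ and $\ell\geq2$ with $\ell\neq k$ there is $\delta>0$ such
that, for all sufficiently large $n$,
\[
                         F(k,\ell,n)\geq\delta n^{k-1}.
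\]
\end{theorem}

The next result shows that the threshold in Theorem~\ref{thm:monotone} is
superexponential in $k$, although monotonicity alone and $2$-additivity
alone have polynomial thresholds.  It also shows that monotonicity cannot
in general be added to Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:blocks}
If $k\geq3$ and $n<(k-1)^{k-1}$, then $M(k,2,n)=0$.  If $k\geq4$,
$\ell\geq3$, and $(k,\ell)\neq(4,3)$, then $M(k,\ell,n)=0$ for every $n$.
\end{theorem}

\begin{corollary}\label{cor:classification}
Let $k\geq5$ and $\ell\geq2$.  Every sufficiently long permutation has a
monotone $\ell$-additive subsequence of length $k$ if and only if $\ell=2$.
\end{corollary}

The proofs of Theorems~\ref{thm:monotone} and~\ref{thm:general} use
compactness and give no explicit value for $\delta$ or for the threshold.
We do not decide the monotone problem for $(k,\ell)=(4,3)$ or for $k=3$
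and $\ell\geq4$.

\section{Limits of permutations}

Put $r=k-1\geq2$ and $c=\ell-1\geq1$.  An $\ell$-additive subsequence comes
from a solution of
\begin{equation}\label{eq:main}
                         x_1+\cdots+x_r=cx_{r+1}
\end{equation}
in distinct integers, with $x_{r+1}$ occurring first or last.  We count
these solutions with a limit object that combines the permutation limits of
Hoppen, Kohayakawa, Moreira, R\'ath, and Sampaio \cite{HoppenEtAl} with
Szegedy's limits of functions on abelian groups \cite{Szegedy}.  We give
the construction in full.

Let $G$ be a compact metrizable abelian group such that the subgroup $mG$
is open for every integer $m\geq1$.  Put
\[
                  H=\R\times G,\qquad X=(0,1)\times G.
\]
We write $|\cdot|$ for Lebesgue measure on $\R$ and for Haar probability
measure on $G$, and $\lambda$ for their product.  The real coordinate
$t(y)$ of $y\in H$ is its \emph{size}.

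A \emph{limit permutation} consists of such a group $G$ and a Borel
probability measure $\mu$ on $X\times[0,1]$ whose marginals are
$\lambda|_X$ and Lebesgue measure.  A \emph{point} $p=(y,\theta)$ of
$X\times[0,1]$ has \emph{value} $y(p)=y$, size $t(p)=t(y)$, and
\emph{position} $\theta(p)=\theta$.  Almost every pair of points has
distinct sizes and distinct positions.  Disintegrate $\mu$ into probability
measures $\mu_y$ on $[0,1]$, for $y\in X$, and put $\mu_y=0$ for
$y\notin X$.  Define
\[
 f^-(y)=\inf\operatorname{supp}\mu_y,\qquad
 f^+(y)=\sup\operatorname{supp}\mu_y.
\]
Thus $f^-=+\infty$ and $f^+=-\infty$ outside $X$.  Let $\nu$ be the measure
on $(r+1)$-tuples of points obtained by choosing $y_2,\ldots,y_{r+1}$
according to $\lambda^r$, putting $y_1=cy_{r+1}-y_2-\cdots-y_r$, and
choosing the positions according to
$\mu_{y_1}\times\cdots\times\mu_{y_{r+1}}$.

\begin{lemma}\label{lem:limit}
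Let $O\subseteq([0,1]^2)^{r+1}$ be open.  Suppose that a permutation of
$[n]$ is given for infinitely many $n$, and let $n\theta_n(x)$ be the index
at which $x$ occurs in it.  If only $o(n^r)$ solutions of \eqref{eq:main}
in $[n]$ satisfy $(x_i/n,\theta_n(x_i))_i\in O$, then there is a limit
permutation for which
\[
              \nu\{(p_i)_i:(t(p_i),\theta(p_i))_i\in O\}=0.
\]
\end{lemma}

\begin{proof}
Take all limits along a nonprincipal ultrafilter on the given set of
integers $n$.  Put $\T=\R/\Z$ and $e(\alpha)=e^{2\pi i\alpha}$, and let
$\T^*$ be the ultrapower of $\T$.  The elements $\alpha=(\alpha_n)$ with
$\lim n\|\alpha_n\|<\infty$ form a divisible subgroup $R$.  Hence
$\T^*=R\oplus C$ for some subgroup $C$.  For continuous $\phi$ on
$[0,1]^2$, put
\[
 \widehat\phi(\alpha)=\lim\frac1n\sum_{x\in[n]}
                 \phi(x/n,\theta_n(x))e(\alpha_nx).
\]
If $\alpha\notin R$, then the sums of $e(\alpha_nx)$ over intervals are
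$o(n)$.  Therefore
\begin{equation}\label{eq:oscillation}
 \widehat\phi(\alpha)=0\quad\text{if $\alpha\notin R$ and $\phi$ depends
 only on its first variable.}
\end{equation}
In particular, distinct elements of $C$ give asymptotically orthonormal
functions on $[n]$.  Bessel's inequality gives
$\sum_{\gamma\in C}|\widehat\phi(\gamma)|^2\leq\|\phi\|_\infty^2$.  By
separability, there is a countable subgroup $\Gamma\leq C$ such that every
$\widehat\phi$ vanishes on $C\setminus\Gamma$.  For $\beta\in R$, there is
$b\in\R$ such that $e(\beta_nx)-e(bx/n)\to0$ uniformly on $[n]$.  The
factor $e(bx/n)$ can be absorbed into $\phi$, so every $\widehat\phi$
vanishes outside $R+\Gamma$.

Let $G\leq\T^\Gamma$ be the dual of the discrete group $\Gamma$.  At most
$m$ elements of $\Gamma$ are annihilated by $m$.  Thus the closed subgroup
$mG$ has finite index and is open.  Fix a representative of each
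$\gamma\in\Gamma$, and put
\[
 \iota_n(x)=\bigl(x/n,(\gamma_nx)_{\gamma\in\Gamma},\theta_n(x)\bigr)
            \in[0,1]\times\T^\Gamma\times[0,1].
\]
Let $\mu$ be the weak limit of $n^{-1}\sum_{x\in[n]}\delta_{\iota_n(x)}$.
A character $\chi$ of $\T^\Gamma$ restricts on $G$ to some
$\gamma\in\Gamma$, and its value at $\iota_n(x)$ is $e(\gamma_nx)$ for all
$n$ in a member of the ultrafilter.  By \eqref{eq:oscillation}, the
projection of $\mu$ to $[0,1]\times\T^\Gamma$ is $\lambda|_X$.  Its last
marginal is Lebesgue measure, so $\mu$ is a limit permutation.

Let $\nu_n$ give mass $n^{-r}$ to $(\iota_n(x_i))_i$ for every solution of
\eqref{eq:main} in $[n]$.  Since $O$ is open, it suffices to prove that
$\nu_n\to\nu$ weakly.  Call a finite sum of functions
$\phi(t,\theta)\chi(g)$ \emph{elementary}.  By the Stone--Weierstrass
theorem, we need only test products
$\Phi_1\otimes\cdots\otimes\Phi_{r+1}$ of elementary functions.

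Suppose first that no $\Phi_i$ depends on $\theta$.  The first two
coordinates of $\iota_n$ are additive in $x$.  After eliminating $x_1$ and
extending $\Phi_1$ by zero to sizes outside $(0,1]$, the integrand is a
bounded function of $y_2,\ldots,y_{r+1}$ that is continuous
$\lambda^r$-almost everywhere.  Convergence follows.

In general, fix $\varepsilon>0$.  Choose elementary functions $\Psi_i$, not
depending on $\theta$, with $\|\Psi_i\|_\infty\leq\|\Phi_i\|_\infty+1$ and
\[
 \int_X\left|\int\Phi_i(y,\theta)\,d\mu_y(\theta)-\Psi_i(y)\right|
          d\lambda(y)\leq\varepsilon.
\]
Replacing each $\Phi_i$ by $\Psi_i$ changes the $\nu$-integral by
$O(\varepsilon)$.  We claim that
\begin{equation}\label{eq:uniform}
 \lim\sup_{\alpha\in\T}\left|\frac1n\sum_{x\in[n]}
       (\Phi_i-\Psi_i)(\iota_n(x))e(\alpha x)\right|\leq\varepsilon,
\end{equation}
where the supremum is taken before the limit in $n$.  Let $\alpha_n$ attain
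the supremum.  If $(\alpha_n)\notin R+\Gamma$, the limit is zero.
Otherwise it is the absolute value of the integral of
$(\Phi_i-\Psi_i)e(bt)\chi(g)$ with respect to $\mu$, for some $b$ and
$\chi$.  This is at most $\varepsilon$, which proves \eqref{eq:uniform}.

By orthogonality, the $\nu_n$-integral is $n^{-r}$ times the integral over
$\T$ of a product of $r+1\geq3$ exponential sums.  Replace the functions
one at a time, bounding one sum by \eqref{eq:uniform}, two by
Cauchy--Schwarz and Parseval's identity, and the others by $O(n)$.  The
limit of the $\nu_n$-integrals changes by $O(\varepsilon)$.  Letting
$\varepsilon\to0$ completes the proof.
\end{proof}

A measurable map is \emph{nonsingular} if preimages of null sets are null.
Multiplication by a nonzero integer is nonsingular on $H$, since each $mG$
is open.  By Smith normal form, so is every map $H^i\to H^j$ given by an
integer matrix with linearly independent rows.

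\begin{lemma}\label{lem:perturb}
Let $z_1,\ldots,z_j$ be nonsingular maps from a finite measure space
$(W,\sigma)$ to $H$, and let $B_1,\ldots,B_j\subseteq H$ be Borel sets.  If
$\sigma\{z_i\in B_i\text{ for all }i\}>0$, then there is a neighborhood $V$
of $0$ in $H$ such that
\[
 \sigma\{z_i+x_i\in B_i\text{ for all }i\}>0
                 \qquad(x_1,\ldots,x_j\in V).
\]
\end{lemma}

\begin{proof}
The distribution of $z_i$ has an integrable density, and translation is
continuous in $L^1_{\mathrm{loc}}(H)$.  Hence
$\sigma\{z_i\in B_i,\ z_i+x\notin B_i\}\to0$ as $x\to0$.
\end{proof}

\section{Monotone subsequences}

In this section $c=1$ and $d=r-1\geq1$.  A \emph{$j$-chain} is a sequence
of $j$ points with strictly increasing sizes.  It is \emph{increasing} or
\emph{decreasing} if its positions are strictly increasing or strictly
decreasing.

Suppose that Theorem~\ref{thm:monotone} fails.  By Lemma~\ref{lem:limit},
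there is a limit permutation in which the increasing and decreasing
$(r+1)$-chains form a $\nu$-null set.  Equivalently, for $\mu^r$-almost
every chain $(p_1,\ldots,p_r)$, with $s=y(p_1)+\cdots+y(p_r)$,
\begin{equation}\label{eq:hypothesis}
\begin{aligned}
 f^+(s)&\leq\theta(p_r)&&\text{if the chain is increasing},\\
 f^-(s)&\geq\theta(p_r)&&\text{if the chain is decreasing}.
\end{aligned}
\end{equation}
We derive a contradiction as follows.  There is a position $\tau$ beyond
which adding certain small values moves a point earlier, while multiplying
its value by $r$ moves it weakly later.  The opposite holds before $\tau$.
These facts force the side of $\tau$ to depend only on size, for values in
an open subgroup.  The remaining problem concerns subsets of the real line.

A Borel set of points \emph{supports} increasing $j$-chains if the
increasing $j$-chains in it have positive $\mu^j$-measure, and similarly
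for decreasing chains.  Call it \emph{monotone} if it does not support both
increasing and decreasing $2$-chains.  The first lemma is a measurable form
of Mirsky's theorem \cite{Mirsky}.

\begin{lemma}\label{lem:mirsky}
If $A$ does not support increasing $j$-chains, then, up to a null set, $A$
is a union of $j-1$ sets that do not support increasing $2$-chains.  The
same holds for decreasing chains.
\end{lemma}

\begin{proof}
Put $A_1=A$, and let $A_{i+1}$ consist of those $q\in A_i$ for which
$(p,q)$ is an increasing chain for a set of $p\in A_i$ of positive measure.
By Fubini's theorem, $A_i\setminus A_{i+1}$ does not support increasing
$2$-chains.  If $\mu(A_j)>0$, then choosing points successively from
$A_j,A_{j-1},\ldots,A_1$ shows that $A$ supports increasing $j$-chains.
Hence $A_j$ is null.
\end{proof}

\begin{lemma}\label{lem:threshold}
There is $\tau\in[0,1]$ with the following property.  For every
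$\varepsilon>0$ and every neighborhood $V$ of $0$ in $H$, the set
$\{y\in V,\ \theta<\tau+\varepsilon\}$ supports increasing $d$-chains, and
the set $\{y\in V,\ \theta>\tau-\varepsilon\}$ supports decreasing
$d$-chains.
\end{lemma}

\begin{proof}
We first show that no set $\{y\in V\}$ is, up to a null set, a finite union
of monotone sets $A_i$.  This is an averaged form of the usual deduction of
Schur's theorem from Ramsey's theorem.  Given such a union, color almost
every $y\in V\cap X$ by the least $i$ for which
$\mu_y\{\theta:(y,\theta)\in A_i\}>0$.  Choose $N$ so large that every
coloring of the pairs from $\{0,\ldots,N\}$ with these colors has a
monochromatic set of $r+1$ vertices.

Consider the tuples $(w_1,\ldots,w_N)$ such that every sum of consecutive
terms lies in $V\cap X$ and $t(w_j)>t(w_1)+\cdots+t(w_{j-1})$ for all $j$.
They include a nonempty open set.  Color a pair $i<j$ by the color of
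$w_{i+1}+\cdots+w_j$.  There are a color $i$ and indices
$i_0<\cdots<i_r$ such that, for a set of tuples of positive measure, the
values
\[
          y_j=w_{i_{j-1}+1}+\cdots+w_{i_j}\qquad(1\leq j\leq r)
\]
and their sum all have color $i$.  The sizes of these values increase, and
the map to $(y_1,\ldots,y_r)$ is nonsingular.  Thus the $(r+1)$-chains in
$A_i$ have positive $\nu$-measure.  Every two-point marginal of $\nu$ is at
most $\mu^2$, since we may eliminate a third variable from
\eqref{eq:main}.  As $A_i$ is monotone, almost all these chains are
increasing or almost all are decreasing.  This is a contradiction.

Let $\tau$ be the supremum of the real numbers $\eta$ for which some set
$\{y\in V',\ \theta<\eta\}$, with $V'$ a neighborhood of $0$, does not
support increasing $d$-chains.  Clearly $\tau\geq0$, and
Lemma~\ref{lem:mirsky} and the preceding argument give $\tau\leq1$.  The
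assertion about increasing chains holds by definition.  If the other
assertion fails for $V$ and $\varepsilon$, choose such a pair $V',\eta$
with $\eta>\tau-\varepsilon$.  By Lemma~\ref{lem:mirsky}, the set
$\{y\in V\cap V'\}$ is then a finite union of monotone sets, which is
impossible.
\end{proof}

Call a point \emph{late} if its position exceeds $\tau$ and \emph{early} if
its position is less than $\tau$.  The substitutions
$\theta\mapsto1-\theta$ and $\tau\mapsto1-\tau$ preserve
\eqref{eq:hypothesis} and the conclusion of Lemma~\ref{lem:threshold}.
Each statement below about late points therefore has a reflected form for
early points.

We next use sums of small values as steps, as Gaiser and Horn do for the
nonmonotone problem \cite[Lemma~3.2 and Theorem~3.3]{GaiserHorn}.

\begin{lemma}\label{lem:steps}
For every $\varepsilon>0$ and every neighborhood $V$ of $0$, there is a set
$D\subseteq V\cap X$ with $\lambda(D)>0$ such that each $x\in D$ satisfies
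\[
                         \mu_{y+x}([\theta,1])=0
\]
for almost every point $(y,\theta)$ with $t(y)>\varepsilon$ and
$\theta>\tau+\varepsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:threshold}, there is a set of increasing $d$-chains of
positive measure with sizes less than $\varepsilon$, positions less than
$\tau+\varepsilon$, and sum of values $x\in V\cap X$.  Appending
$(y,\theta)$ gives an increasing $r$-chain.  By \eqref{eq:hypothesis} and
Fubini's theorem, the assertion holds with $(\theta,1]$ in place of
$[\theta,1]$ for a set of $x$ of positive measure.  Finally,
$\iint\mu_{y+x}(\{\theta\})\,d\lambda(x)\,d\mu(y,\theta)=0$, because almost
every pair of points has distinct positions.
\end{proof}

\begin{lemma}\label{lem:late-chains}
Every set $A$ of late points with $\mu(A)>0$ supports decreasing chains of
every length.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mirsky}, it suffices to show that every such set supports
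decreasing $2$-chains.  We may assume that $t>\varepsilon$ and
$\theta>\tau+\varepsilon$ on $A$.  Let $B$ be the set of $y$ with
$\mu_y\{\theta:(y,\theta)\in A\}>0$.  Almost every $p\in A$ has
$y(p)\in B$.  By Lemma~\ref{lem:perturb}, for every $x$ in some
neighborhood $V$ of $0$, the points $p\in A$ with $y(p)+x\in B$ have
positive measure.  Integrating over the set $D$ of Lemma~\ref{lem:steps}
gives a set of decreasing $2$-chains in $A$ of positive measure.
\end{proof}

\begin{lemma}\label{lem:pairs}
For $\mu^2$-almost every pair $(p,q)$ with $p$ late, the following hold.
\begin{enumerate}
\item If $(p,q)$ or $(q,p)$ is a decreasing chain, then
\begin{equation}\label{eq:pair}
          f^-\bigl(d\,y(p)+y(q)\bigr)\geq\min\{\theta(p),\theta(q)\}.
\end{equation}
\item If $(p,q)$ is an increasing chain, then
$f^+(y(p)+y(q))\leq\theta(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a late point $p$ in the support of $\mu$, and suppose that the first
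assertion fails for a set of $q$ of positive measure.  By countable
additivity, there are a number $\eta$, a neighborhood $U$ of $p$ consisting
of late points, and a set $Q$ of positive measure with the following
properties.  All positions in $U\cup Q$ exceed $\eta$.  Every $q\in Q$ has
$f^-(d\,y(p)+y(q))<\eta$.  One of the sets $U\times Q$ and $Q\times U$
consists of decreasing chains.

By Lemma~\ref{lem:perturb}, we may shrink $U$ so that, for all
$p_1,\ldots,p_d\in U$, the inequality
\[
               f^-\bigl(y(p_1)+\cdots+y(p_d)+y(q)\bigr)<\eta
\]
holds for a set of $q\in Q$ of positive measure.  By
Lemma~\ref{lem:late-chains}, $U$ supports decreasing $d$-chains.  Placing
$q$ after or before such a chain contradicts \eqref{eq:hypothesis}.

For $d=1$, the second assertion is part of \eqref{eq:hypothesis}.  Suppose
that $d\geq2$ and it fails.  For some $\varepsilon>0$ and $\eta$, there is
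a set of increasing chains $(p,q)$ of positive measure with
\[
 t(p)>\varepsilon,\qquad\theta(p)>\tau+\varepsilon,\qquad
 \theta(q)<\eta<f^+(y(p)+y(q)).
\]
By Lemma~\ref{lem:perturb}, this remains true when any $x$ sufficiently
close to $0$ is added to $y(p)+y(q)$.  Lemma~\ref{lem:threshold} supplies a
set of increasing $(d-1)$-chains of positive measure whose values sum to
such an $x$, with sizes less than $\varepsilon$ and positions less than
$\tau+\varepsilon$.  Appending $p$ and $q$ contradicts
\eqref{eq:hypothesis}.
\end{proof}

For $0<t<1$, let $\mu^t$ be the distribution of the point obtained by
choosing $g$ uniformly from $G$ and a position according to $\mu_{(t,g)}$.
For points of equal size, the chain condition in \eqref{eq:pair} can be
dropped.

\begin{lemma}\label{lem:equal-size}
For almost every $t$, inequality \eqref{eq:pair} holds for
$\mu^t\times\mu^t$-almost every pair of late points.  Moreover, almost
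every late point $p$ satisfies
\begin{equation}\label{eq:dilation}
                         f^-(r\,y(p))\geq\theta(p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be either $\int_0^1\mu^t\times\mu^t\,dt$ or the image of $\mu$
under $p\mapsto(p,p)$.  In both cases, $p$ and $q$ have equal sizes, each
has distribution $\mu$, and the map $d\,y(p)+y(q)$ is nonsingular.  We must
prove \eqref{eq:pair} for $\sigma$-almost every pair of late points.

If this fails, there are $\varepsilon>0$, $\eta>\tau+\varepsilon$, and a
set $W$ with $\sigma(W)>0$ on which the sizes exceed $\varepsilon$ and
\[
       f^-\bigl(d\,y(p)+y(q)\bigr)<\eta<\min\{\theta(p),\theta(q)\}.
\]
We may assume that $\theta(q)\leq\theta(p)$ throughout $W$ or that
$\theta(q)\geq\theta(p)$ throughout $W$.  Put $\kappa=1$ in the first case
and $\kappa=-1$ in the second.  Almost everywhere on $W$ we have
$f^+(y(q))>\eta$.  By Lemma~\ref{lem:perturb}, for every $x$ in some
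neighborhood $V$ of $0$, the value $y'=y(q)+\kappa x$ satisfies
\begin{equation}\label{eq:moved}
 t(y')>\varepsilon,\qquad f^+(y')>\eta,\qquad f^-(d\,y(p)+y')<\eta
\end{equation}
on a subset of $W$ of positive measure.

Choose $x$ independently of $(p,q)$ according to $\lambda|_D$, where $D$ is
given by Lemma~\ref{lem:steps}.  Let $q'$ have value $y'$ and position
chosen according to $\mu_{y'}$.  The event that $(p,q)\in W$, that
\eqref{eq:moved} holds, and that $\theta(q')>\eta$ has positive measure.
Restrict to this event.  If $\kappa=1$, Lemma~\ref{lem:steps} at $q$ gives
$\theta(q')<\theta(q)\leq\theta(p)$ almost everywhere, so $(p,q')$ is a
decreasing chain.  If $\kappa=-1$, the same lemma at $q'$ gives
$\theta(q')>\theta(q)\geq\theta(p)$ almost everywhere, so $(q',p)$ is a
decreasing chain.  Integrating first over $x$ shows that the distribution
of $(p,q')$ is at most $\mu^2$.  The last inequality in \eqref{eq:moved}
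now contradicts Lemma~\ref{lem:pairs}.
\end{proof}

Put $G_0=dG$, an open subgroup of $G$.  In the rest of this section,
inclusions and equalities of measurable sets are understood up to null
sets.

\begin{lemma}\label{lem:sides}
The interval $(0,1/r)$ has a measurable partition $T_+\cup T_-$ such that
$\mu^t$-almost every point with value in $\{t\}\times G_0$ is late for
$t\in T_+$ and early for $t\in T_-$.  For almost every $t<1/r^2$, the
numbers $t$ and $rt$ lie in the same part.
\end{lemma}

\begin{proof}
Let $L(t)$ and $E(t)$ be the sets of $g\in G$ for which $\mu_{(t,g)}$ is
concentrated on $(\tau,1]$ and on $[0,\tau)$, respectively.  Consider a
typical $y\in X$ of size less than $1/r$, so that $ry\in X$.  By
\eqref{eq:dilation} and its reflection, $\mu_y((\tau,1])>0$ implies
$f^-(ry)>\tau$, and $\mu_y([0,\tau))>0$ implies $f^+(ry)<\tau$.  These
conclusions are incompatible, and $\mu_y(\{\tau\})=0$.  Thus $L(t)$ and
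$E(t)$ partition $G$ for almost every $t<1/r$.  Multiplication by $r$ sends
almost every element of these sets into $L(rt)$ and $E(rt)$, respectively.

Fix a typical $t<1/r$ for which both sets have positive measure.
Lemma~\ref{lem:equal-size} and its reflection give
\[
\begin{aligned}
 dg+L(t)&\subseteq L(rt)&&\text{for almost every }g\in L(t),\\
 dg+E(t)&\subseteq E(rt)&&\text{for almost every }g\in E(t).
\end{aligned}
\]
The sets on the right are disjoint, and $|L(t)|+|E(t)|=1$.  Hence both
inclusions are equalities.  Taking complements in the second gives
$dg+L(t)=L(rt)$ for almost every $g\in G$.  By continuity of translation,
this holds for every $g$.  Thus $L(t)$ is invariant under $G_0$, and $G_0$
is contained in $L(t)$ or in $E(t)$.  The last conclusion is immediate if
one of the two sets is null.  This defines $T_+$ and $T_-$.  The assertion
about $rt$ follows because $rG_0$ is an open subgroup of $G_0$.
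\end{proof}

\begin{lemma}\label{lem:one-side}
One of the sets $T_+$ and $T_-$ is null.
\end{lemma}

\begin{proof}
Put $b=1/r^2$.  We first show that, for almost every pair $0<h<z<b$,
\begin{equation}\label{eq:left-step}
 h\in T_-\ \text{ and }\ z,z+dh\in T_+
       \quad\Longrightarrow\quad z-h\in T_+.
\end{equation}
Suppose that the exceptional pairs have positive measure.  Choose
$u,v\in\R\times G_0$ according to $\lambda^2$, subject to $t(u)=z-h$ and
$t(v)=h$ for an exceptional pair.  At each of the five values
\[
                 u,\quad v,\quad u+v,\quad u+rv,\quad ru+rv,
\]
choose a position independently, and denote the position at $y$ by
$\theta_y$.  Almost everywhere, the first two points are early and the next
two are late.  The maps to $(v,u+v)$, $(u,u+rv)$, and $(u+v,u+rv)$ are
nonsingular.  Apply the reflection of \eqref{eq:pair} to the increasing
chains with values $(v,u+v)$ and $(u,u+rv)$, and apply \eqref{eq:dilation}
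at $u+v$.  Since $d+1=r$, we obtain
\[
     \theta_{u+v}\geq\theta_{u+rv}\geq\theta_{ru+rv}\geq\theta_{u+v}.
\]
But $\theta_{u+v}=\theta_{u+rv}$ only on a null set.  This proves
\eqref{eq:left-step}.

Suppose now that neither $T_+$ nor $T_-$ is null.  By
Lemma~\ref{lem:sides}, both have positive measure in every interval
$(0,\varepsilon)$.  Hence there are arbitrarily small $h\in T_-$ for which
\eqref{eq:left-step} holds for almost every $z\in(h,b)$.  For such an $h$,
put
\[
 Q_h=\{z\in(0,b-d^2h):z+jdh\in T_+\text{ for }0\leq j\leq d\}.
\]
For almost every $z\in Q_h$ with $z>dh$, induction on $i$ using
\eqref{eq:left-step} gives
\[
          z-ih+jdh\in T_+\qquad(0\leq i\leq d,\ 0\leq j\leq d-i).
\]
In particular $z-dh\in T_+$, and so $z-dh\in Q_h$.  Fix $a\in(0,b)$ and put
$N=\lfloor a/(dh)\rfloor$.  By iteration, almost every
$z\in Q_h\cap(a,b)$ satisfies $z-Ndh\in T_+$.

As $h\to0$, we have $Ndh\to a$, and continuity of translation gives
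$|(T_+\cap(0,b))\setminus Q_h|\to0$.  It follows that $z-a\in T_+$ for
almost every $z\in T_+\cap(a,b)$.  Since $a$ is arbitrary, Fubini's theorem
gives $(0,z)\subseteq T_+$ for almost every $z\in T_+\cap(0,b)$.  This
contradicts $|T_-\cap(0,z)|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By reflection, we may assume that $T_-$ is null.  Then almost every point
with value in $(0,1/r)\times G_0$ is late.  For $0<t<1$, put
\[
 m(t)=\operatorname*{ess\,inf}_{g\in G_0}f^-(t,g),\qquad
 A_\eta(t)=\{g\in G_0:f^+(t,g)>\eta\}.
\]
For almost every $t<1/r$ and every $\eta$, Lemma~\ref{lem:equal-size} gives
\begin{equation}\label{eq:slice}
 f^-(rt,dg+g')>\eta
       \qquad\text{for almost every }(g,g')\in A_\eta(t)^2.
\end{equation}
If $\eta<m(t)$, then $A_\eta(t)=G_0$.  Hence
\begin{equation}\label{eq:m-dilation}
              m(rt)\geq m(t)\qquad\text{for almost every }t<1/r.
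\end{equation}

We next show that, for almost every pair $t'<t<1/r$,
\begin{equation}\label{eq:m-sum}
        m(t')\leq m(t)\quad\Longrightarrow\quad m(t+t')\leq m(t).
\end{equation}
For almost every such pair, $\mu^t$ gives no mass to the position $m(t')$.
Let $m(t')\leq m(t)<\eta$, and consider only points with values in
$\R\times G_0$.  The points $q$ with $m(t')<\theta(q)<\eta$ have positive
$\mu^t$-measure.  For each of them, the points $p$ with
$\theta(p)<\theta(q)$ have positive $\mu^{t'}$-measure.  The second part of
Lemma~\ref{lem:pairs} gives $f^+(t+t',g)<\eta$ on a subset of $G_0$ of
positive measure.  Thus $m(t+t')\leq\eta$, and \eqref{eq:m-sum} follows.

These two properties force $m$ to be constant.  Fix $\eta$, and put
$Y=\{t<1/r:m(t)\leq\eta\}$ and $\alpha=1+1/r$.  By \eqref{eq:m-dilation},
$Y/r\subseteq Y$.  Let $t$ be a density point of $Y$ with $\alpha t<1/r$.
For small $\varepsilon$, the pairs $(t_1,t_2)\in Y^2$ with
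$m(t_2)\leq m(t_1)$ fill at least a third of the square
$(t-\varepsilon,t+\varepsilon)^2$.  For almost all of them,
\eqref{eq:m-dilation} and \eqref{eq:m-sum} give $t_1+t_2/r\in Y$.  Hence
\[
       |Y\cap(\alpha t-2\varepsilon,\alpha t+2\varepsilon)|
                         \geq2\varepsilon/3.
\]
By the Lebesgue density theorem, $\alpha Y\cap(0,1/r)\subseteq Y$.
Dividing first and multiplying afterwards gives
\[
 \kappa Y\cap(0,1/r)\subseteq Y
       \qquad(\kappa=\alpha^ir^{-j},\ i,j\geq0).
\]
Since $r$ and $r+1$ are coprime, $\log\alpha/\log r$ is irrational, and
these numbers $\kappa$ are dense in $(0,\infty)$.  By continuity of
dilation in $L^1$, the inclusion holds for every $\kappa>0$.  Thus $Y$ is
null or has full measure in $(0,1/r)$.  Since $\eta$ is arbitrary, $m$
equals a constant $m_0$ almost everywhere on $(0,1/r)$.

Choose $t<1/r^2$ such that $m(t)=m(rt)=m_0$, such that \eqref{eq:slice}
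holds, and such that $\mu^t$ gives no mass to the position $m_0$.  Then
$|G_0\setminus A_\eta(t)|\to0$ as $\eta$ decreases to $m_0$.  Choose
$\eta>m_0$ with
\[
        \bigl(1+[G_0:dG_0]\bigr)\,|G_0\setminus A_\eta(t)|<|G_0|.
\]
For every $w\in G_0$, the elements $g\in G_0$ for which both $g$ and $w-dg$
lie in $A_\eta(t)$ then have positive measure.  By \eqref{eq:slice} and
Fubini's theorem, $f^-(rt,w)>\eta$ for almost every $w\in G_0$.  Hence
$m(rt)\geq\eta>m_0$, a contradiction.
\end{proof}

\section{General subsequences}

Let $c\neq r$, and suppose that Theorem~\ref{thm:general} fails.  Apply
Lemma~\ref{lem:limit} to the open set on which the sizes are distinct and
the last position is strictly greater than all the others or strictly less
than all the others.  The sizes are distinct $\nu$-almost everywhere, so
the last position almost always lies between the least and greatest of the
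other positions.  The substitution $y_i=cu_i$ for $i\leq r$ and
$y_{r+1}=u_1+\cdots+u_r$ is nonsingular.  Therefore, for almost every
$(u_1,\ldots,u_r)\in H^r$,
\begin{equation}\label{eq:between}
 f^+(u_1+\cdots+u_r)\leq\max_i f^-(cu_i),\qquad
 f^-(u_1+\cdots+u_r)\geq\min_i f^+(cu_i).
\end{equation}

\begin{lemma}\label{lem:specialize}
Let $u_1,\ldots,u_r$ be maps from a finite measure space to $H$.  If each
$u_i$ and their sum are nonsingular, then \eqref{eq:between} holds almost
everywhere on that space.
\end{lemma}

\begin{proof}
If the first inequality fails, then for some $\eta$ we have
$f^-(cu_i)<\eta<f^+(u_1+\cdots+u_r)$ for all $i$ on a set of positive
measure.  By Lemma~\ref{lem:perturb}, the same is true of the maps
$u_i+x_i$ for all $x_i$ near $0$.  Integrating over the $x_i$ contradicts
\eqref{eq:between}.  The second inequality is symmetric.
\end{proof}

\begin{lemma}\label{lem:real-function}
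There are $b>0$ and a measurable function $\varphi:(0,b)\to[0,1]$ such that
$\mu_{(t,g)}$ is the point mass at $\varphi(t)$ for almost every
$(t,g)\in(0,b)\times2G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:specialize} to $u_i=(t,g_i)$, where $t$ is uniform in
$(0,1/(c+r))$ and the $g_i$ are independent and uniform in $G$.  Fix a
typical $t$ and a rational number $\eta$.  Put
\[
\begin{aligned}
 A&=\{g:f^-(ct,cg)\leq\eta\},& B&=G\setminus A,\\
 A^*&=\{g:f^+(rt,g)\leq\eta\},& B^*&=\{g:f^-(rt,g)>\eta\}.
\end{aligned}
\]
The sets $A^*$ and $B^*$ are disjoint.  By \eqref{eq:between}, almost every
$r$-tuple from $A$ has its sum in $A^*$, and almost every $r$-tuple from
$B$ has its sum in $B^*$.

We claim that, up to a null set, $2G$ is contained in $A^*$ or in $B^*$.
This is clear if $A$ or $B$ is null.  Otherwise $A^*$ and $B^*$ contain
translates of $A$ and $B$, up to null sets, so $|A^*|=|A|$ and
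$|B^*|=|B|$.  Hence
\[
                         A+g_2+\cdots+g_r=A^*
\]
up to a null set for almost all $g_2,\ldots,g_r\in A$, and similarly for
$B$.  Let $S$ be the closed subgroup of translations that preserve $A$ up
to a null set.  The same translations preserve $B$, $A^*$, and $B^*$.
Varying $g_2$ shows that almost all of $A$ lies in one coset of $S$, and
the same holds for $B$.  Thus $S$ has index at most two and contains $2G$.
This proves the claim.

Applying the claim to every rational $\eta$ shows that $f^-(rt,g)$ and
$f^+(rt,g)$ equal a common constant for almost every $g\in2G$.  This
constant is the average of $f^-(rt,\cdot)$ over $2G$, so it is measurable
in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $\kappa_1,\ldots,\kappa_r>0$, and apply Lemma~\ref{lem:specialize} to
$u_i=(\kappa_it/c,g_i)$, with the $g_i$ independent and uniform in $2G$.
By Lemma~\ref{lem:real-function}, almost every sufficiently small $t$
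satisfies
\begin{equation}\label{eq:real-between}
 \min_i\varphi(\kappa_it)
 \leq\varphi\left(\frac{\kappa_1+\cdots+\kappa_r}{c}\,t\right)
 \leq\max_i\varphi(\kappa_it).
\end{equation}
Put $\rho=r/c\neq1$.  Taking every $\kappa_i=1$ gives
$\varphi(\rho t)=\varphi(t)$ almost everywhere near $0$.  Replace $\varphi$
by the function on $(0,\infty)$ that is invariant under multiplication by
$\rho$ and agrees with it almost everywhere near $0$.  Then
\eqref{eq:real-between} holds for almost every $t>0$.

Let $\Lambda$ be the set of $\kappa>0$ such that
$\varphi(\kappa t)=\varphi(t)$ almost everywhere.  It is a closed
multiplicative subgroup of $(0,\infty)$ containing $\rho$.  By
\eqref{eq:real-between}, it also contains
\[
                    \frac{\rho^j+r-1}{c}\qquad(j\in\Z).
\]
These numbers are distinct and accumulate at $(r-1)/c>0$.  Thus $\Lambda$
is not discrete, so $\Lambda=(0,\infty)$ and $\varphi$ is constant almost
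everywhere.  Since $|2G|>0$, a single position then has positive
$\mu$-measure.  This is a contradiction.
\end{proof}

\section{Geometric blocks}

Intervals of geometrically growing length were used by Davis et al.\
\cite{DavisEtAl} to avoid long monotone progressions, and a decreasing
block appears in the construction of Gaiser and Horn
\cite[Theorem~3.4]{GaiserHorn}.  For real $\gamma>1$, list each set
$[\gamma^j,\gamma^{j+1})\cap[n]$ in decreasing order, and concatenate these
blocks for $j=0,1,2,\ldots$.  Call the resulting permutation $\pi_\gamma$.

A decreasing subsequence of $\pi_\gamma$ lies in one block, so the ratio of
any two of its terms is less than $\gamma$.  An increasing subsequence
$z_0,\ldots,z_r$ has at most one term in each block, so
\begin{equation}\label{eq:spread}
                 z_j>\gamma^{j-i-1}z_i\qquad(0\leq i<j\leq r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
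In a monotone $\ell$-additive subsequence, some extreme term $s$ has the
property that the other $r$ terms have mean $cs/r$.  This is impossible if
$c=r$.  Otherwise $s$ is the largest term when $c<r$ and the smallest term
when $c>r$.  Put $\gamma=\max\{r/c,c/r\}$.  Two of the terms have ratio at
least $\gamma$, so $\pi_\gamma$ has no decreasing $\ell$-additive
subsequence of length $k$.

If $c=1$ and $n<r^r$, then $\gamma=r$ and there are at most $r$ blocks.
Hence there is no increasing subsequence of length $k$.  This proves the
first assertion.

Now let $r\geq3$, $c\geq2$, and $(r,c)\neq(3,2)$.  Suppose that
$z_0,\ldots,z_r$ is an increasing $\ell$-additive subsequence.  If $c>r$,
then $s=z_0$.  By \eqref{eq:spread} and the inequality of arithmetic and
geometric means,
\[
       c>\sum_{j=0}^{r-1}\gamma^j\geq r\gamma^{(r-1)/2}\geq r\gamma=c,
\]
which is impossible.  If $c<r$, then $r\geq4$ and $s=z_r$.  Now
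\eqref{eq:spread} gives $c<\sum_{j=0}^{r-1}(c/r)^j$, or equivalently
\[
                         c(r-c)<r-r(c/r)^r.
\]
For $2\leq c\leq r-2$, the left side is at least $2(r-2)\geq r$.  For
$c=r-1$, the inequality says that $r(1-1/r)^r<1$, whereas
$r(1-1/r)^r\geq4(3/4)^4>1$.  Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
Apply Theorem~\ref{thm:monotone} when $\ell=2$ and
Theorem~\ref{thm:blocks} when $\ell\geq3$.
\end{proof}

\end{document}
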